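\documentclass{amsart}
\usepackage[mathscr]{eucal}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}

\numberwithin{equation}{section}

\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\II}{\mathscr{I}}

\begin{document}

\title[Recovering an Orbifold from Its Diffeomorphism Group]{Recovering the Smooth Structure of an Orbifold from Its Diffeomorphism Group}
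\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that every abstract isomorphism between the $C^\infty$ diffeomorphism groups of two compact connected orbifolds is conjugation by a diffeomorphism of orbifolds. For $C^r$ diffeomorphism groups with $2\le r<\infty$, the same is true when the isotropy groups of one of the orbifolds have order at most $r+1$. This bound is sharp: for every finite $r$ there are non-diffeomorphic orbifolds with isomorphic $C^r$ diffeomorphism groups. Once $r$ exceeds a constant depending only on the dimension, the sole obstruction is a stratum of codimension two with cone order at least $r+2$, however large the other isotropy groups may be. In that range we give a local normal form for every isomorphism. For $2$-orbifolds we classify the identity components of the $C^r$ diffeomorphism groups up to isomorphism for all $r\ge2$.
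\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{IntroSection}

A classical theorem of Filipkiewicz \cite{Fil82}, which builds on work of Whittaker \cite{Whi63} and Takens \cite{Tak79}, says that a manifold can be recovered from the abstract group of its diffeomorphisms. If $M$ and $N$ are connected smooth manifolds without boundary and $\Phi:\Diff^r(M)\to\Diff^s(N)$ is an isomorphism of groups, then $r=s$ and $\Phi$ is conjugation by a $C^r$ diffeomorphism $M\to N$. For later developments, see \cite{Rub89}, \cite{Ban97}, \cite{KK21} and \cite{KKN25}.

Our purpose is to decide when this holds for orbifolds. The study of the question was begun by Borzellino and Brunsden. In \cite{BB03} they proved that an isomorphism between the diffeomorphism groups of two compact orbifolds is induced by a homeomorphism of the underlying spaces, differentiable away from the singular set. In \cite{BB08} and \cite{BB13} they went on to make these groups into Banach manifolds and Fr\'echet Lie groups. These results do not say whether the group determines the orbifold itself, that is, the isotropy groups, their representations, and the smooth structure across the singular set. The arguments for manifolds obtain smoothness from transitivity, and a diffeomorphism cannot move a point off its stratum. For homeomorphism groups the answer is plainly negative, since they do not register the order of a cone point.

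In the $C^\infty$ category there are related results which start from linear objects in place of the group. Abe \cite{Abe82} showed that the Lie algebra of vector fields determines an orbit space, and Strub \cite{Str82} and Watts \cite{Wat17} showed that the smooth functions determine an orbifold. In finite differentiability, as we will see, the direct analogue of Filipkiewicz's theorem is false.

Throughout, orbifolds are smooth, effective, connected, of positive dimension and without boundary. Singular strata of codimension one are allowed. We write $\Diff^r(\OO)$ for the group of homeomorphisms of $\OO$ which lift locally to $C^r$ diffeomorphisms of charts, and $\Diff^r(\OO)_0$ for its identity component. Along a stratum of codimension two, the isotropy group acts on the normal plane as a group $\Z_m$ of rotations or as a dihedral group $D_m$ of order $2m$, with $m\ge2$. We call $m$ the \emph{cone order} of the stratum. By Jordan's theorem we may fix an integer $J(n)\ge n+1$ such that every finite subgroup of $O(n)$ has an abelian subgroup of index at most $J(n)$. Put
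\[
r_0(n)=2J(n)^4 .
\]
We can now state the main theorem.

\begin{theorem}\label{MainTheorem}
Let $\OO$ and $\PP$ be compact orbifolds, let $n=\dim\OO$, and let $2\le r\le\infty$ and $1\le s\le\infty$. Let $G$ and $G'$ be groups with
\[
\Diff^r(\OO)_0\subset G\subset\Diff^r(\OO),\qquad \Diff^s(\PP)_0\subset G'\subset\Diff^s(\PP),
\]
and let $\Phi:G\to G'$ be an isomorphism of abstract groups. Then $r=s$, and there is a unique homeomorphism $h:\OO\to\PP$ with $\Phi(f)=hfh^{-1}$ for all $f\in G$. It is bi-Lipschitz and maps strata onto strata. Moreover, $h$ is a $C^r$ diffeomorphism of orbifolds if either of the following holds:
\begin{enumerate}
\item[(a)] every isotropy group of $\OO$ has order at most $r+1$;
\item[(b)] $r\ge r_0(n)$, and every cone order of $\OO$ is at most $r+1$.
\end{enumerate}
\end{theorem}

No continuity is assumed of $\Phi$, and nothing is assumed about the singularities of $\PP$. Condition (a) is vacuous for $r=\infty$, so we have

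\begin{corollary}\label{SmoothCorollary}
Compact orbifolds $\OO$ and $\PP$ are diffeomorphic if and only if the groups $\Diff^\infty(\OO)$ and $\Diff^\infty(\PP)$ are isomorphic. Every automorphism of $\Diff^\infty(\OO)$ is inner, and the automorphism group of $\Diff^\infty(\OO)_0$ is $\Diff^\infty(\OO)$.
\end{corollary}

In the terminology of \cite{BB13}, $\Diff^r(\OO)$ is the group of \emph{reduced} orbifold diffeomorphisms. That paper considers three further notions of orbifold map, and the choice among them does not affect our conclusion.

\begin{corollary}\label{FourNotionsCorollary}
Let $\OO$ and $\PP$ be compact orbifolds, let $2\le r\le\infty$, and suppose that \textup{(a)} or \textup{(b)} holds. If the $C^r$ diffeomorphism groups of $\OO$ and $\PP$, in any of the four senses of \cite{BB13}, are isomorphic, then $\OO$ and $\PP$ are $C^r$ diffeomorphic.
\end{corollary}

When large cone orders are present, $h$ can fail to be differentiable. The next theorem shows that it can do so only by changing the angle around the strata concerned.

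\begin{theorem}\label{NormalFormTheorem}
Let $h$ be as in theorem~\ref{MainTheorem}, with $r_0(n)\le r<\infty$ and no condition on the isotropy groups. For each $x\in\OO$ there are $C^r$ charts at $x$ and $h(x)$, both lying in $\R^{n-2k}\times\C^k$ for some $k\ge0$, in which $h$ is induced by
\[
\bigl(v,(\rho_je^{i\theta_j})_{j=1}^k\bigr)\longmapsto
\bigl(v,(\rho_je^{i(\sigma_j(\theta_j)+\beta_j\log\rho_j)})_{j=1}^k\bigr).
\]
Here the generic points of $\{\rho_j=0\}$ lie on strata with cone orders $m_j\ge r+2$ in $\OO$ and $m_j'\ge r+2$ in $\PP$, the $\beta_j$ are real constants, and $\sigma_j$ is a $C^r$ diffeomorphism of $\R$ with $\sigma_j(\theta+2\pi/m_j)=\sigma_j(\theta)+2\pi/m_j'$.
\end{theorem}

Such changes of angle do occur. In dimension two they lead to a complete classification.

\begin{theorem}\label{SurfaceTheorem}
Let $\OO$ and $\PP$ be compact $2$-orbifolds and let $2\le r<\infty$. Then $\Diff^r(\OO)_0\cong\Diff^r(\PP)_0$ if and only if some homeomorphism of the underlying surfaces matches the cone and corner points of $\OO$ with those of $\PP$ in such a way that corresponding cone orders are either equal or both at least $r+2$.
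\end{theorem}

The same construction shows that $S^2/\Z_{r+2}$ and $S^2/\Z_{r+3}$ have isomorphic full $C^r$ diffeomorphism groups. Thus the bound $r+1$ is sharp in both (a) and (b). Further examples show that $r=1$ must be excluded from (a), and that some lower bound on $r$ is needed in (b). We have not tried to optimize $r_0(n)$. For $n\ge3$ we do not describe all isomorphisms when $r<r_0(n)$ and (a) fails.

The paper is organized as follows. Section~\ref{PrelimSection} fixes notation and deduces corollary~\ref{FourNotionsCorollary}. Section~\ref{HomeoSection} constructs $h$ and proves a metric estimate for it. Section~\ref{ModelSection} uses the estimate to find charts in which $h$ is homogeneous and preserves polynomial vector fields of low degree. Section~\ref{ExampleSection} contains the examples and the proof of theorem~\ref{SurfaceTheorem}. Section~\ref{LinearitySection} shows that the homogeneous model is linear under (a) or (b), which proves theorem~\ref{MainTheorem}. Section~\ref{NormalFormSection} proves theorem~\ref{NormalFormTheorem}. The standard facts from analysis and algebra that we use are stated in section~\ref{ToolSection}.

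\section{Charts, Strata and Diffeomorphisms}\label{PrelimSection}

For background on orbifolds we refer to \cite[chapter~13]{Thu78} and \cite{BB08}.

\begin{definition}
A \emph{chart} at $x\in\OO$ is a ball $B$ about the origin of a Euclidean space $U$, a finite group $\Gamma\subset O(U)$, and a smooth identification of $B/\Gamma$ with a neighborhood of $x$ which takes $0$ to $x$. A \emph{$C^r$ chart} is obtained from a chart by an equivariant $C^r$ change of coordinates fixing the origin. The \emph{strata} of $\OO$ are the connected components of the sets on which the order of the isotropy group is constant.
\end{definition}

In a chart at $x$, the stratum through $x$ is given by the fixed subspace $U^\Gamma$. We shrink charts without comment. We give each compact orbifold a Riemannian metric, and use the following familiar facts.

\begin{enumerate}
\item[(O1)] The regular part $\OO_\reg$ is a dense connected manifold. Its completion in the Riemannian length metric is $\OO$.
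\item[(O2)] A $C^r$ diffeomorphism of orbifolds lifts to a $C^r$ diffeomorphism of their universal orbifold covers. The lift is unique up to a deck transformation, and it conjugates one deck group to the other.
\item[(O3)] A smooth equivariant vector field with compact support in a $C^r$ chart generates a flow in $\Diff^r(\OO)_0$.
\end{enumerate}

Diffeomorphisms preserve the order of the isotropy group. Together with (O3), this shows that the strata are the components of the orbits of any group $G$ as in theorem~\ref{MainTheorem}. It also follows from (O3) that a homeomorphism commuting with all flows in $G$ is the identity, because it preserves their supports.

\begin{notation}
Primes denote objects attached to $\PP$. If $\Gamma$ acts on $U$, then $U_\reg$ is the set of points with trivial isotropy. We write $\XX_d(U)$ for the space of equivariant polynomial vector fields on $U$ that are homogeneous of degree $d$, and $\II_d(U)$ for the space of invariant homogeneous polynomials of degree $d$. Linear maps are regarded as vector fields; in particular the identity gives the Euler field $E(z)=z$. Equivariant vector fields on $U_\reg$ are identified with vector fields on the manifold $U_\reg/\Gamma$. Hence a diffeomorphism $H:U_\reg/\Gamma\to U'_\reg/\Gamma'$ takes an equivariant field $X$ to an equivariant field $H_*X$ on $U'_\reg$, whether or not $H$ lifts.
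\end{notation}

Granting theorem~\ref{MainTheorem}, we can dispose of the other notions of diffeomorphism.

\begin{proof}[Proof of corollary~\ref{FourNotionsCorollary}]
By \cite[section~4]{BB13}, each of the four groups maps onto $\Diff^r(\OO)$ with finite kernel. A finite normal subgroup of $\Diff^r(\OO)$ commutes with all flows, since $\R$ has no nontrivial finite quotient, and is therefore trivial. So the kernel is the largest finite normal subgroup. The given isomorphism thus descends to an isomorphism $\Diff^r(\OO)\to\Diff^r(\PP)$.
\end{proof}

\section{The Conjugating Homeomorphism}\label{HomeoSection}

We start from the generalized Takens--Filipkiewicz theorem in the form given by Kim and Koberda.

\begin{theorem}[\cite{KK21}]\label{TakensFilipkiewicz}
Let $M$ and $N$ be connected smooth manifolds without boundary and let $1\le r,s\le\infty$. Let $G\subset\Diff^r(M)$ and $G'\subset\Diff^s(N)$ be subgroups containing all diffeomorphisms that are isotopic to the identity through compactly supported isotopies. If $\Phi:G\to G'$ is an isomorphism, then $r=s$ and $\Phi$ is conjugation by a $C^r$ diffeomorphism $M\to N$.
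\end{theorem}

Now let $\Phi$ be as in theorem~\ref{MainTheorem}. Conditions (a) and (b) are not used before section~\ref{LinearitySection}. By (O1), theorem~\ref{TakensFilipkiewicz} applies to the regular parts. Thus $r=s$, and $\Phi$ is induced there by a $C^r$ diffeomorphism $h:\OO_\reg\to\PP_\reg$. We must control $h$ near the singular set, and the method depends on whether $r$ is finite.

\begin{lemma}\label{LipschitzLemma}
If $2\le r<\infty$, then $Dh$ and $Dh^{-1}$ are bounded.
\end{lemma}

\begin{proof}
By symmetry it suffices to bound $Dh$ from below. Suppose this is impossible. By compactness there are charts at points $x\in\OO$ and $y\in\PP$, regular points $x_k\to0$ and $y_k\to0$ in these charts, local lifts $h_k$ of $h$ with $h_k(x_k)=y_k$, and unit vectors $v_k$, $w_k$ such that
\[
Dh_k(x_k)v_k=\delta_kw_k,\qquad 0<\delta_k\to0 .
\]
The point $x$ is necessarily singular. Passing to a subsequence, we may assume that the $x_k$ lie in distinct orbits and that $\sum\delta_k^{1/2}$ is as small as we please. Choose radii $\rho_k\le1$ so that all $\Gamma$-translates of all the balls $B(x_k,\rho_k)$ are disjoint and lie in a compact part of the chart. Let $\chi$ be a smooth function supported in the unit ball and equal to $1$ near $0$. Define
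\[
f(z)=z+\delta_k^{1/2}\,\chi\Bigl(\frac{z-x_k}{\rho_k}\Bigr)\langle z-x_k,v_k\rangle^r\,v_k
\qquad\text{on }B(x_k,\rho_k).
\]
Extend $f$ equivariantly, and by the identity elsewhere. The $k$th perturbation has $C^r$ norm at most $C\delta_k^{1/2}$, with $C$ independent of $k$ and $\rho_k$. Hence $f\in\Diff^r(\OO)_0$.

The diffeomorphism $\Phi(f)$ fixes the images of the $y_k$, so it fixes $y$ and has a $C^r$ lift $F$ near $0$. Near $y_k$ this lift equals $h_kfh_k^{-1}$ followed by an element of $\Gamma'$. As $t\to0$,
\[
h_kfh_k^{-1}(y_k+tw_k)=y_k+tw_k+\delta_k^{3/2-r}\,t^r\,w_k+o(t^r).
\]
Since $r\ge2$, this gives $\|D^rF(y_k)\|\to\infty$, which contradicts the continuity of $D^rF$ at $0$.
\end{proof}

For $r=\infty$ there is no top derivative to test. Instead we pass from flows to vector fields, as is usual in this subject \cite{Fil82}, \cite{Ban97}.

\begin{lemma}\label{FunctionLemma}
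Let $r=\infty$. For every smooth function $a$ on $\OO$, the function $a\circ h^{-1}$ extends smoothly to $\PP$. The same holds with $\OO$ and $\PP$ exchanged.
\end{lemma}

\begin{proof}
Let $X$ be a smooth vector field on $\OO$, with flow $\psi_t$. Since $\PP$ is effective, its bundle of linear frames is a manifold, and the $\Phi(\psi_t)$ act on it by diffeomorphisms. The orbit of any frame over $\PP_\reg$ depends continuously on $t$. By lemma~\ref{ContinuityLemma}, the action is a smooth flow. Its generator is $\GL_n(\R)$-invariant, and descends to a smooth vector field on $\PP$ extending $h_*X$. By symmetry, $h_*$ is a bijection between the smooth vector fields on $\OO$ and those on $\PP$.

It follows that $(a\circ h^{-1})Y$ extends smoothly for every smooth vector field $Y$ on $\PP$. Take $Y$ equal to the Euler field near the center of a chart at a singular point, and apply lemma~\ref{DivisionLemma}(1). If $n=1$, the extension is odd and so vanishes at $0$, as that lemma requires.
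\end{proof}

\begin{proposition}\label{HomeoProposition}
The map $h$ extends to a homeomorphism $\OO\to\PP$, the only one that induces $\Phi$. It maps strata onto strata, and it is bi-Lipschitz if $r<\infty$. For every $x\in\OO$, in charts at $x$ and $h(x)$,
\begin{equation}\label{PointwiseEstimate}
C^{-1}|z|\le|h(z)|\le C|z|\qquad\text{for small }z .
\end{equation}
\end{proposition}

\begin{proof}
For $r<\infty$, lemma~\ref{LipschitzLemma} and (O1) give a bi-Lipschitz extension. For $r=\infty$, finitely many smooth functions embed $\PP$ topologically in a Euclidean space, so $h$ extends continuously by lemma~\ref{FunctionLemma}. So does $h^{-1}$. The same lemma shows that $|h(z)|^2$ is smooth near $0$. It has a minimum equal to zero there, so it is $O(|z|^2)$. The other inequality in \eqref{PointwiseEstimate} follows by symmetry. Uniqueness and the statement about strata follow from the remarks after (O3).
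\end{proof}

We do not yet know that $h$ lifts to charts, but the flows that it transports do lift.

\begin{lemma}\label{FlowLemma}
Let $(B,\Gamma)$ and $(B',\Gamma')$ be $C^r$ charts at $x$ and $h(x)$ with $h(B/\Gamma)\subset B'/\Gamma'$. Let $X$ be a smooth equivariant vector field with compact support in $B$. Then the flow of $h_*X$ on $B'_\reg$ extends to a one-parameter group $\varphi_t$ of $C^r$ diffeomorphisms of $B'$ commuting with $\Gamma'$.
\end{lemma}

\begin{proof}
Let $\psi_t\in G$ be the flow of $X$. By (O2), $\Phi(\psi_t)$ has a unique $C^r$ lift $\varphi_t$ to $B'$ which is the identity near $\partial B'$. By uniqueness, these lifts form a one-parameter group commuting with $\Gamma'$. They preserve each of the finitely many components of $B'_\reg$, because $\R$ has no nontrivial finite quotient. On each component, $\varphi_t$ differs from the flow of $h_*X$ by an element of $\Gamma'$ which depends homomorphically on $t$. That element is trivial for the same reason.
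\end{proof}

\section{The Homogeneous Model at a Singular Point}\label{ModelSection}

We now transport the radial contraction at a point of $\OO$ to $\PP$ and linearize it. This replaces $h$ by a homogeneous map between cones.

\begin{proposition}\label{ModelProposition}
Let $x\in\OO$ lie on a stratum of codimension $c\ge1$. There are $C^r$ charts at $x$ and $h(x)$, lying in $\R^{n-c}\oplus V$ and $\R^{n-c}\oplus V'$ with $\R^{n-c}$ as fixed subspace, in which $h=\Id\times H$ near the origin. Here $H:V/\Gamma\to V'/\Gamma'$ is a homeomorphism with the following properties.
\begin{enumerate}
\item[(M1)] $H(e^tz)=e^tR_tH(z)$ for all $t\in\R$, where $R_t=e^{tS}$ is a one-parameter group of orthogonal maps commuting with $\Gamma'$.
\item[(M2)] $H$ is a $C^r$ diffeomorphism of the regular parts. If $r<\infty$, it is bi-Lipschitz.
\item[(M3)] $H_*\XX_d(V)=\XX_d(V')$ for $1\le d\le r$.
\item[(M4)] If $r\ge3$, then $|H|^2$ and $|H^{-1}|^2$ are quadratic forms. Whenever these two functions are quadratic forms, $p\mapsto p\circ H^{-1}$ maps $\II_d(V)$ onto $\II_d(V')$ for $2\le d\le r+1$.
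\end{enumerate}
\end{proposition}

\begin{proof}
We first obtain (M1)--(M3) on the whole chart spaces $U$ and $U'$, and then split off the fixed subspaces.

\emph{Step 1: homogeneity.} Apply lemma~\ref{FlowLemma} to a field equal to $-E$ near the origin. By \eqref{PointwiseEstimate}, the resulting group satisfies
\[
C^{-1}e^{-t}|w|\le|\varphi_t(w)|\le Ce^{-t}|w|
\]
for small $w$ and all $t\ge0$, with a new constant $C$. Hence $L_t=D\varphi_t(0)$ has the form $e^{-t}R_{-t}$, where $R_t$ is a bounded one-parameter group commuting with $\Gamma'$. For regular $w$, the function $L_tw=\lim_kk\varphi_t(w/k)$ is measurable in $t$, so $R_t$ is continuous. Choose an inner product on $U'$ that is invariant under $\Gamma'$ and $R_t$.

By lemma~\ref{LinearizationLemma}, $\kappa=\lim_kL_k^{-1}\varphi_k$ is an equivariant $C^r$ diffeomorphism near $0$. For $t\ge0$ and small $w$,
\[
\kappa(\varphi_tw)=\lim_kL_k^{-1}\varphi_t(\varphi_kw)=\lim_kL_k^{-1}\bigl(L_t\varphi_kw+o(e^{-k})\bigr)=L_t\kappa(w).
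\]
Use $\kappa$ as a new coordinate at $h(x)$. Then $h(e^{-t}z)=L_th(z)$ for small $z$ and $t\ge0$. So the germ of $h$ extends to a homeomorphism $H:U/\Gamma\to U'/\Gamma'$ satisfying (M1) and (M2).

Choose $t_k\to-\infty$ with $R_{t_k}\to I$, and put $\lambda_k=e^{t_k}$, $A_k=\lambda_kI$ and $A_k'=\lambda_kR_{t_k}$. Then
\begin{equation}\label{Rescaling}
HA_k=A_k'H,\qquad \lambda_k\to0,\qquad \lambda_k^{-1}A_k\to I,\qquad\lambda_k^{-1}A_k'\to I .
\end{equation}
We will use the following consequence several times:
\begin{enumerate}
\item[($*$)] if a map $K$ from a vector space to $U'$ satisfies $K(e^tz)=e^tR_tK(z)$ and is differentiable at $0$, then $K$ is linear.
\end{enumerate}
Indeed, $K(z)=(A_k')^{-1}K(\lambda_kz)\to DK(0)z$.

\emph{Step 2: vector fields.} The relations \eqref{Rescaling} are symmetric in $H$ and $H^{-1}$, so it is enough to deduce from them that $H_*\XX_d(U)\subset\XX_d(U')$. Let $X\in\XX_d(U)$ and $Y=H_*X$. By lemma~\ref{FlowLemma}, applied to a cut-off of $X$, the time-one map of $Y$ near $0$ extends to a $C^r$ map $F$ with $F(0)=0$. We have $A_k^*X=\lambda_k^{d-1}X_k$ with $X_k\to X$ in $\XX_d(U)$. Therefore
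\begin{equation}\label{RescaledField}
\lambda_k^{1-d}(A_k')^*Y=H_*X_k\longrightarrow Y\quad\text{locally uniformly on }U'_\reg ,
\end{equation}
and $F_k=(A_k')^{-1}FA_k'$ is the time-$\lambda_k^{d-1}$ map of $H_*X_k$.

If $d=1$, then $F_k$ converges both to $DF(0)$ and to the time-one map of $Y$. Applying this to all multiples of $X$ shows that the flow of $Y$ is linear, and so $Y$ is linear.

If $2\le d\le r$, then $\lambda_k^{1-d}(F_k(w)-w)\to Y(w)$ for $w\in U'_\reg$. Replacing $F$ by its Taylor polynomial of degree $d$ changes the left side by $o(1)$. Thus $Y$ is a pointwise limit of polynomial maps of degree at most $d$, and is such a map itself. By \eqref{RescaledField} it has no terms of degree less than $d$.

\emph{Step 3: the fixed subspace.} Write $U=U^\Gamma\oplus V$ and $U'=U'^{\,\Gamma'}\oplus V'$, with orthogonal projections $\pi_0,\pi_1$ and $\pi_0',\pi_1'$. By step~2, $H$ conjugates the flows of $\pi_0$ and $\pi_1$ to linear flows. Since $h$ preserves strata, the kernel of $H_*\pi_1$ is $U'^{\,\Gamma'}$. The kernel of $H_*\pi_0$ is the preimage of $H(V/\Gamma)$. It is an invariant subspace of dimension $c$ without nonzero fixed vectors, so it is $V'$. By (M1), $H_*\pi_0+H_*\pi_1=H_*E=I+S$. Hence $H_*\pi_j=(I+S)\pi_j'$ for $j=0,1$.

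Letting time tend to $-\infty$ in the two flows gives $H\pi_j=\pi_j'H$. So $H$ is the product of a map $U^\Gamma\to U'^{\,\Gamma'}$ and a map $V/\Gamma\to V'/\Gamma'$. The first factor is differentiable at $0$, because $H$ is differentiable at $(0,v)$ for $v\in V_\reg$. By ($*$) it is linear, and we absorb it into the chart. From now on $H$ denotes the second factor, which inherits (M1)--(M3).

\emph{Step 4: invariants.} Let $r\ge3$. The field $|z|^2E$ lies in $\XX_3(V)$, and its image under $H_*$ is $|H^{-1}(w)|^2(I+S)w$. Since $S$ is skew, $I+S$ is invertible. So $|H^{-1}|^2$ is a quadratic form by lemma~\ref{DivisionLemma}(1). Likewise $|w|^2(I+S)w$ corresponds to $|H(z)|^2z$, so $|H|^2$ is a quadratic form.

Finally, let $p\in\II_d(V)$ with $2\le d\le r+1$. Then $\nabla p\in\XX_{d-1}(V)$, and the derivative of $|z|^2$ along $\nabla p$ is $2d\cdot p$. Hence $2d\cdot p\circ H^{-1}$ is the derivative of $|H^{-1}|^2$ along $H_*\nabla p$, and it lies in $\II_d(V')$. The reverse inclusion is proved in the same way.
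\end{proof}

We call $H$ the \emph{model} of $h$ at $x$. It already detects the small cone orders.

\begin{lemma}\label{ConeOrderLemma}
Let $c=2$, and let $m$ and $m'$ be the cone orders at $x$ and $h(x)$. Then $\Gamma$ and $\Gamma'$ are both rotation groups or both dihedral, and $\min(m,r+2)=\min(m',r+2)$.
\end{lemma}

\begin{proof}
The surface $V/\Gamma$ has boundary exactly when $\Gamma$ is dihedral. Identify $V$ with $\C$. A basis of $\XX_d(V)$ is given by the maps
\begin{equation}\label{PlaneCovariants}
z\mapsto z^a\bar z^b,\qquad a+b=d,\quad a-b\equiv1\pmod m,
\end{equation}
over $\C$ for $\Z_m$ and over $\R$ for $D_m$. The least degree in which a monomial with $a-b\ne1$ appears is $m-1$. So the dimensions of the $\XX_d(V)$ for $1\le d\le r$ determine $\min(m,r+2)$. Now use (M3).
\end{proof}

\section{Why Exotic Isomorphisms Arise}\label{ExampleSection}

When $m\ge r+2$, formula \eqref{PlaneCovariants} shows that the $r$-jet of a $\Z_m$-equivariant map commutes with all rotations. In this section we turn this observation into isomorphisms that are not induced by diffeomorphisms. Call a $C^r$ germ at the origin \emph{$r$-flat} if it has the same $r$-jet as the identity.

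\begin{lemma}\label{FlatLemma}
Let $1\le r<\infty$. Let $g:\R^n/\Gamma\to\R^n/\Gamma'$ be a homeomorphism which preserves the norm, commutes with dilations, and is a $C^\infty$ diffeomorphism of orbifolds away from the origin. If $f$ is an equivariant $r$-flat germ, then $gfg^{-1}$ is induced by an equivariant $r$-flat germ.
\end{lemma}

\begin{proof}
Put $f_\lambda(z)=\lambda^{-1}f(\lambda z)$. A germ which fixes the origin and is $C^r$ away from it is $r$-flat if and only if
\[
\|f_\lambda-\Id\|_{C^r}=o(\lambda^{r-1})\quad\text{as }\lambda\to0
\]
on one, and hence every, closed annulus about the origin. Cover such an annulus by finitely many balls, near each of which $g^{-1}$ has a smooth invertible lift $\gamma$. For small $\lambda$ the maps $\gamma^{-1}f_\lambda\gamma$ are defined. They do not depend on the choice of lift, since $f$ is equivariant. They therefore fit together to an equivariant lift of $gf_\lambda g^{-1}$. As $\gamma$ is $C^\infty$, this lift differs from the identity by $O(\|f_\lambda-\Id\|_{C^r})$ in the $C^r$ norm, the last norm being taken on a slightly larger annulus. Since $g$ commutes with dilations, these lifts are the rescalings of a single germ, which is $r$-flat.
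\end{proof}

\begin{lemma}\label{AngleLemma}
Let $1\le r<\infty$ and $m,m'\ge r+2$. Let $g$ be the map $\C/\Z_m\to\C/\Z_{m'}$, or $\C/D_m\to\C/D_{m'}$, given by $\rho e^{i\theta}\mapsto\rho e^{im\theta/m'}$. Then conjugation by $g$ is an isomorphism between the groups of germs at the origin of $C^r$ diffeomorphisms.
\end{lemma}

\begin{proof}
Consider first the rotation groups, and let $f$ be a lift of a germ. Its derivative at $0$ shows that $f$ conjugates a generator of $\Z_m$ to itself or to its inverse. Since $g$ commutes with complex conjugation, we may assume that $f$ commutes with $\Z_m$. By \eqref{PlaneCovariants}, its Taylor polynomial of degree $r$ can be written near $0$ as
\[
f_0(z)=z\exp\bigl(a(|z|^2)+ib(|z|^2)\bigr),
\]
with $a$ and $b$ real valued and analytic. Then $gf_0g^{-1}$ is induced by the smooth germ obtained on replacing $b$ by $mb/m'$. The germ $f_0^{-1}f$ is $r$-flat, and lemma~\ref{FlatLemma} applies to it. So $gfg^{-1}$ is a $C^r$ diffeomorphism germ. The argument is symmetric in $m$ and $m'$.

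The germs for $\C/D_m$ are those induced by germs for $\C/\Z_m$ which commute with the reflection. As $g$ commutes with the reflection, the dihedral case follows.
\end{proof}

\begin{proof}[Proof of theorem~\ref{SurfaceTheorem}]
Necessity follows from proposition~\ref{HomeoProposition} and lemma~\ref{ConeOrderLemma}. For sufficiency, use the map $g$ of lemma~\ref{AngleLemma} to replace the chart at each point of $\OO$ whose cone order is to be changed. By the classification of compact $2$-orbifolds, the result is diffeomorphic to $\PP$. Lemma~\ref{AngleLemma} gives an isomorphism between the open subgroups of $\Diff^r(\OO)$ and $\Diff^r(\PP)$ that fix each of the modified points. This isomorphism and its inverse are continuous by lemma~\ref{ContinuityLemma}(1). So it matches the identity components.
\end{proof}

\begin{example}\label{FootballExample}
Let $m,m'\ge r+2$. Multiplying longitude by $m/m'$ defines a homeomorphism $S^2/\Z_m\to S^2/\Z_{m'}$ which commutes with reflection in the equator. By lemma~\ref{AngleLemma},
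\[
\Diff^r(S^2/\Z_m)\cong\Diff^r(S^2/\Z_{m'}).
\]
Taking $m=r+2$ shows that the bound $r+1$ in theorem~\ref{MainTheorem} cannot be raised for any $r$. Similarly, the spheres with cone orders $(2,3,5)$, $(2,3,6)$ and $(2,3,7)$ have isomorphic $C^3$ diffeomorphism groups, although they are spherical, Euclidean and hyperbolic respectively.
\end{example}

\begin{example}\label{PowerExample}
The following well-known feature of $C^1$ diffeomorphisms of an interval explains the hypothesis $r\ge2$. A $C^1$ diffeomorphism germ of $\R/\Z_2=[0,\infty)$ has the form $x\mapsto xu(x)$, where $u$ is continuous and positive, is $C^1$ for $x>0$, and satisfies $xu'(x)\to0$ as $x\to0$. Conjugation by $x\mapsto x^a$, $a>0$, preserves these conditions. Hence the $C^1$ diffeomorphism group of an interval with two mirror ends has automorphisms that are not induced by diffeomorphisms, although the isotropy groups have order $2=r+1$.
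\end{example}

\begin{example}\label{IcosahedralExample}
Let $\Gamma\subset O(3)$ be the full symmetry group of the icosahedron, acting on $S^3\subset\R^3\oplus\R$, and let $\OO=S^3/\Gamma$. The cone orders are $2$, $3$ and $5$. The normalizer of $\Gamma$ in $\GL_3(\R)$ is $\R^*\Gamma$, so each diffeomorphism germ at a pole has a lift commuting with $\Gamma$. The equivariant polynomial fields are generated over the invariants in degrees $1$, $5$ and $9$. So the $4$-jet of such a lift has the form $(a+b|z|^2)z$.

Let $\psi$ be a smooth equivariant diffeomorphism of $S^2$ which is not an isometry, and let $g$ be its suspension. At either pole, $g(z)=|z|\psi(z/|z|)$. This map commutes with the polynomials above and with the reflection exchanging the poles. By lemma~\ref{FlatLemma}, $g$ normalizes $\Diff^4(\OO)$. However, $g$ is not differentiable at the poles. Here every cone order is at most $r+1=5$, so the lower bound on $r$ in (b) cannot simply be dropped.
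\end{example}

\section{Linearity of the Model and Proof of Theorem~\ref{MainTheorem}}\label{LinearitySection}

We will prove theorem~\ref{MainTheorem} by induction on the codimension of the strata. In the next three lemmas we therefore assume that $c\ge2$, and that the model $H$ lifts to a homeomorphism
\[
\tilde H:V\to V'
\]
which conjugates $\Gamma$ to $\Gamma'$ and is a $C^r$ diffeomorphism away from the origin. By continuity in $t$, we have $\tilde H(e^tz)=e^tR_t\tilde H(z)$. In particular, $D\tilde H$ and $D\tilde H^{-1}$ are bounded. Our aim is to show that $\tilde H$ is linear.

\subsection*{Reducible representations}
It is enough for $\tilde H$ to linearize one projection.

\begin{lemma}\label{SplittingLemma}
Let $V=W_1\oplus W_2$ with both summands nonzero, and let $\pi_1,\pi_2$ be the projections. If the vector field $\tilde H_*\pi_1$ is linear, then $\tilde H$ is linear. In particular, $\tilde H$ is linear if $V$ is a reducible representation of $\Gamma$.
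\end{lemma}

\begin{proof}
The field $\tilde H_*\pi_2=I+S-\tilde H_*\pi_1$ is also linear. Letting time tend to $-\infty$ in the two flows shows that $\pi_j'=\tilde H\pi_j\tilde H^{-1}$ is a pointwise limit of linear maps, and so is linear. The $\pi_j'$ are idempotents of complementary ranks with $\pi_1'\pi_2'=\pi_2'\pi_1'=0$. Hence $\pi_1'+\pi_2'=I$, that is,
\[
\tilde H(z_1+z_2)=\tilde H(z_1)+\tilde H(z_2)\qquad(z_j\in W_j).
\]
Since $\tilde H$ is differentiable at a nonzero point of $W_2$, its restriction to $W_1$ is differentiable at $0$. That restriction is linear by ($*$). The same holds for $W_2$. The last assertion follows from (M3) with $d=1$.
\end{proof}

\subsection*{Groups whose invariants are generated in low degree}
Here we pull back the Euclidean metric and show that it is constant.

\begin{lemma}\label{MetricLemma}
Suppose that $|H|^2$ and $|H^{-1}|^2$ are quadratic forms, and that the rings of invariants of $\Gamma$ on $V$ and of $\Gamma'$ on $V'$ are generated in degrees at most $r+1$. Then $\tilde H$ is linear.
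\end{lemma}

\begin{proof}
There are no linear invariants. So by (M4), $p'\circ H$ is a polynomial for every invariant polynomial $p'$ on $V'$. Let $p_1,\dots,p_N$ be homogeneous generators of the invariants of $\Gamma$, of degrees at most $r+1$, and put $X_a=\nabla p_a$. Let $g$ be the pullback under $\tilde H$ of the Euclidean metric. Its coefficients $g_{ij}$ are bounded functions on $V\setminus\{0\}$. By (M3),
\[
g(X_a,X_b)=\langle H_*X_a,H_*X_b\rangle\circ H
\]
is a polynomial. By Cramer's rule, $\delta^2g_{ij}$ is a polynomial for every $c\times c$ minor $\delta$ of the matrix $(X_1,\dots,X_N)$.

At a point of the complexification $V_\C$ with trivial isotropy, interpolation and averaging produce a complex invariant with any prescribed differential. So some minor is nonzero there. It follows that $g_{ij}$ is rational, and that its polar hypersurface lies in the union of the fixed subspaces of the nontrivial elements of $\Gamma$. These are complexifications of real subspaces. Hence the reduced denominator of $g_{ij}$ is a product of real linear forms. By lemma~\ref{DivisionLemma}(2), $g_{ij}$ is a polynomial. Being bounded, it is constant.

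Thus $\tilde H$ is a local isometry between constant metrics on the connected set $V\setminus\{0\}$. It is therefore affine, and it is linear because $\tilde H(0)=0$.
\end{proof}

\subsection*{Large groups in codimension at least three}
A large group may have few invariants of degree at most $r+1$. By Jordan's theorem, however, some proper subspace has a small orbit. We show that $\tilde H$ takes the squared length of the projection onto this subspace to a quadratic form. A priori the image is only an algebraic function, and the work lies in controlling its branching. The principle that vector fields must be tangent to a branch divisor is familiar from algebraic geometry; compare \cite{Sei66}.

\begin{lemma}\label{JordanLemma}
If $c\ge3$ and $r\ge r_0(n)$, then $\tilde H$ is linear.
\end{lemma}

\begin{proof}
Write $J=J(n)$. An abelian subgroup of $\Gamma$ of index at most $J$ preserves a subspace of dimension one or two, which is proper since $c\ge3$. Let $\pi_1,\dots,\pi_l$, with $l\le J$, be the orthogonal projections onto its distinct $\Gamma$-translates, and put $q_a(z)=|\pi_az|^2$. For $a\ne b$ the form $q_a-q_b$ is nonzero and traceless, hence indefinite. In the same way choose $\pi_1',\dots,\pi_{l'}'$ and $q_1',\dots,q_{l'}'$ on $V'$, with $l'\le J$.

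Put $u_a=q_a\circ\tilde H^{-1}$. These functions are continuous, are $C^2$ away from the origin, and are bounded by a multiple of $|w|^2$. By (M4), the coefficient of $T^{l-j}$ in
\[
P(T,w)=\prod_{a=1}^l\bigl(T-u_a(w)\bigr)
\]
is a homogeneous polynomial of degree $2j$. We may therefore let $w$ range over $V'_\C$. The discriminant $\Delta$ of $P$ is a nonzero polynomial of degree $2l(l-1)$.

Call an irreducible component $D$ of $\{\Delta=0\}$ \emph{ramified} if a small loop around $D$, at a smooth point of $\{\Delta=0\}$, permutes the roots of $P$ nontrivially. This does not depend on the point. On a ball which meets no ramified component, the roots are single-valued holomorphic functions. Indeed, the fundamental group of the complement of $\{\Delta=0\}$ in the ball is normally generated by such loops, and bounded holomorphic functions extend across $\{\Delta=0\}$.

\emph{Step 1: every $Y\in\XX_d(V')$ with $1\le d\le2J-1$ is tangent to every ramified component $D$.} Suppose not. Then $Y$ is transverse to $D$ at a smooth point of $\{\Delta=0\}$. Let $w(\tau)$ be the complex integral curve through this point. The roots of $P(T,w(\tau))$ are Puiseux series in $\tau$, and one of them contains a nonintegral exponent. Let $\alpha$ be the least such exponent in this root. The root and its image under monodromy differ in order exactly $\alpha$, so
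\[
2\alpha\le\operatorname{ord}_{\tau=0}\Delta(w(\tau))\le\deg\Delta\le2J(J-1).
\]
The middle inequality holds because, by transversality, the order equals the multiplicity of $D$ in $\Delta$. Put $k=\lceil\alpha\rceil\le J(J-1)$. The $k$th derivative of our root is unbounded as $\tau\to0$.

On the other hand, $Y=H_*X$ with $X\in\XX_d(V)$. The polynomials $X^kq_a$, obtained by differentiating $k$ times along $X$, are permuted by $\Gamma$. They have degree $2+k(d-1)\le2J^3$. Their elementary symmetric functions are thus invariants of degree at most $2J^4\le r$. Since $Y^ku_a=(X^kq_a)\circ\tilde H^{-1}$, it follows from (M4) that
\[
Q(T,w)=\prod_{a=1}^l\bigl(T-Y^ku_a(w)\bigr)
\]
has polynomial coefficients. Near a real point with $\Delta\ne0$, the $u_a$ are the branches of the roots of $P$. By analytic continuation in the connected set $V'_\C\setminus\{\Delta=0\}$, applying $Y^k$ to any local branch gives a root of $Q$. The roots of a monic polynomial are locally bounded. This is a contradiction.

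\emph{Step 2: no ramified component lies in a quadric $\{q_a'=q_b'\}$ with $a\ne b$.} The form $q_a'-q_b'$ is indefinite, so the real points are Zariski dense in each component of its zero set. If such a component lies in $\{\Delta=0\}$, we can cross it transversally along a real line, at a real smooth point of $\{\Delta=0\}$. All roots of $P$ are real on this line. By Rellich's lemma (theorem~\ref{ClassicalFacts}) they are analytic there, so the component is not ramified.

\emph{Step 3: each $u_a$ is a quadratic form.} Let $D=\{F=0\}$ be ramified, with $F$ irreducible. By step~1, the fields
\[
\sum_b(q_b')^j\pi_b'\in\XX_{2j+1}(V'),\qquad0\le j<l',
\]
are tangent to $D$. By step~2, the $q_b'$ take distinct values at a generic point of $D$. Inverting a Vandermonde matrix shows that $\pi_1'$ is tangent to $D$. So is the Euler field. Thus $F$ is an eigenvector of both fields. In other words, $F$ is homogeneous separately in $w_1\in W$ and in $w_2\in W^\perp$, where $W$ is the image of $\pi_1'$.

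Take a real point $w_1+w_2$ with $w_1\ne0$, $w_2\ne0$ and $\Delta(w_1+w_2)\ne0$. The complex line $\tau\mapsto\tau w_1+w_2$ can meet a ramified component only at $\tau=0$, and there Rellich's lemma applies. So the roots of $P$ along the line are entire functions of $\tau$. They are $O(|\tau|^2)$ at infinity, and hence are polynomials of degree at most two. For real $\tau$, the function $u_a(\tau w_1+w_2)$ agrees with one of these polynomials on each interval between the finitely many points where two of them cross. It is $C^2$, so it agrees with a single one throughout. Therefore
\[
u_a(w_1+w_2)=u_a(w_2)+Du_a(w_2)w_1+\tfrac12D^2u_a(w_2)(w_1,w_1).
\]
By continuity this holds whenever $w_2\ne0$. The same argument applies with $W$ and $W^\perp$ exchanged. Thus $u_a$ is a polynomial of degree at most two in each of $w_1$ and $w_2$ when the other is fixed and nonzero. By interpolation and continuity it is a polynomial. The bound $|u_a(w)|\le C|w|^2$ makes it a quadratic form.

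\emph{Step 4: conclusion.} For $0\le j<l$ we have $\sum_aq_a^j\pi_a\in\XX_{2j+1}(V)$. By (M3), the fields $\sum_au_a^j\,\tilde H_*\pi_a$ are polynomial. By Cramer's rule, $\tilde H_*\pi_1$ is rational with denominator $\prod_{a<b}(u_a-u_b)$. Each factor is a quadratic form, and it is indefinite because $q_a-q_b$ is. Since $|\tilde H_*\pi_1(w)|\le C|w|$, lemma~\ref{DivisionLemma}(2) shows that $\tilde H_*\pi_1$ is polynomial, and hence linear. Lemma~\ref{SplittingLemma} completes the proof.
\end{proof}

\subsection*{The induction}
Let $Z\subset\OO$ be the closure of the union of the strata of codimension two with cone order at least $r+2$. Define $Z'\subset\PP$ in the same way. By lemma~\ref{ConeOrderLemma}, $h(Z)=Z'$.

\begin{proposition}\label{LocalProposition}
Let $x\in\OO$ have isotropy group $\Gamma$. Suppose either that $|\Gamma|\le r+1$, or that $r\ge r_0(n)$ and $x\notin Z$. Then $h$ is a $C^r$ diffeomorphism of orbifolds near $x$.
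\end{proposition}

\begin{proof}
We use induction on the codimension $c$ of the stratum through $x$. The case $c=0$ is known. Let $c\ge1$, and let $H$ be the model at $x$. It suffices to show that $H$ is induced by a linear isomorphism. If $c=1$, then both quotients are half-lines and $R_t=I$, so this follows from (M1).

Let $c\ge2$. Both hypotheses are open conditions on $x$, and nearby points off the stratum of $x$ lie on strata of smaller codimension. By induction and (M1), $H$ is a $C^r$ diffeomorphism of orbifolds away from the origin.

If $c\ge3$, then $V\setminus\{0\}$ and $V'\setminus\{0\}$ are simply connected, and (O2) gives a lift $\tilde H$ as at the start of this section. If $c=2$, then the cone order $m$ is at most $r+1$. By lemma~\ref{ConeOrderLemma}, $\Gamma'$ has the same type and cone order as $\Gamma$. The orbifold fundamental group of $(V\setminus\{0\})/\Gamma$ is infinite cyclic or infinite dihedral. The cover $V\setminus\{0\}$ corresponds to the subgroup generated by the $m$th powers of the elements of infinite order, and likewise for $V'$. So $\tilde H$ exists in this case too.

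If $V$ is reducible, apply lemma~\ref{SplittingLemma}. Suppose that $V$ is irreducible and $r\ge3$. If $|\Gamma|\le r+1$, then Noether's bound (theorem~\ref{ClassicalFacts}) applies to $\Gamma$ and to $\Gamma'\cong\Gamma$. If $c=2$, then both rings of invariants are generated in degrees $2$ and $m\le r+1$. In these two cases lemma~\ref{MetricLemma} applies. In the remaining case $c\ge3$ and $r\ge r_0(n)$, and lemma~\ref{JordanLemma} applies.

Finally, suppose that $V$ is irreducible and $r=2$. Then $|\Gamma|\le3$, so $V=V'=\C$ and $\Gamma=\Gamma'=\Z_3$. By (M3), $H_*$ takes the rotation field $iz$ to a field $aw$ with $a\in\C$. Its orbits are bounded, so $a$ is imaginary. Hence $|H|$ is invariant under rotations, and by (M1) it is a constant multiple of $|z|$. Again lemma~\ref{MetricLemma} applies.
\end{proof}

\begin{proof}[Proof of theorem~\ref{MainTheorem}]
We showed in section~\ref{HomeoSection} that $r=s$, and proposition~\ref{HomeoProposition} provides $h$. Under (a) or (b), proposition~\ref{LocalProposition} applies at every point. For $r=\infty$ condition (a) always holds, so $h$ is a diffeomorphism and is bi-Lipschitz in this case as well.
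\end{proof}

\section{The Normal Form Along Strata of Large Cone Order}\label{NormalFormSection}

In this section we prove theorem~\ref{NormalFormTheorem}. Let $r_0(n)\le r<\infty$. For $x\notin Z$, the theorem holds with $k=0$ by proposition~\ref{LocalProposition}. So let $x\in Z$, and let $H$ be the model at $x$.

The preimage of $Z$ in $V$ is a union of subspaces $P_1^\perp,\dots,P_k^\perp$, where the $P_j$ are distinct planes. The rotations in $\Gamma$ that fix $P_j^\perp$ pointwise form a cyclic group of order $m_j\ge r+2$. Note that $r+2\ge34$ and $r>n$. The rotations through the angles $2\pi/m_j$ therefore commute, by theorem~\ref{ClassicalFacts}(3). Each of them then preserves all the planes, and so the planes are mutually orthogonal. Write
\[
V=V_0\oplus P_1\oplus\dots\oplus P_k .
\]
The universal cover of $V\setminus\bigcup P_j^\perp$ is $\hat V=V_0\times(\R_{>0}\times\R)^k$, with coordinates $(v,\rho_j,\theta_j)$ and the flat metric $|dv|^2+\sum(d\rho_j^2+\rho_j^2d\theta_j^2)$. Define $\hat V'$ in the same way.

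By proposition~\ref{LocalProposition} and (O2), $H$ lifts to a $C^r$ diffeomorphism $\hat H:\hat V\to\hat V'$. It is bi-Lipschitz by (M2), so it extends to the metric completions. The set added in the completion of $\hat V$ is $\bigcup_j\{\rho_j=0\}$. This set is locally compact exactly at those points where a single $\rho_j$ vanishes. These points form $k$ components, whose closures are the sets $\{\rho_j=0\}$. So $k'=k$, and after renumbering $\hat H$ maps $\{\rho_j=0\}$ onto $\{\rho_j'=0\}$. Since $\rho_j$ is the distance to $\{\rho_j=0\}$,
\begin{equation}\label{RadiiComparable}
C^{-1}\rho_j\le\rho_j'\circ\hat H\le C\rho_j .
\end{equation}
As $\hat H$ conjugates the deck groups, $\Gamma$ and $\Gamma'$ have the same orbits on $\{1,\dots,k\}$.

\begin{lemma}\label{RadiiLemma}
After an equivariant rescaling of the planes $P_j'$, we have $\rho_j'\circ\hat H=\rho_j$ for all $j$.
\end{lemma}

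\begin{proof}
Put $u_j=\rho_j^2\circ\hat H^{-1}$ and $s_j=(\rho_j')^2$, and fix an orbit $\Omega\subset\{1,\dots,k\}$. By (M4), the $d$th elementary symmetric function $e_d(u_j:j\in\Omega)$ is an invariant polynomial on $V'$ of degree $2d\le n$. It is invariant under a rotation of order greater than $n$ in each plane $P_j'$, so it is a polynomial in $v'$ and the $s_j$. By \eqref{RadiiComparable}, it involves only the $s_j$ with $j\in\Omega$, and has degree at most one in each. Hence
\[
e_d(u_j:j\in\Omega)=\sum_{K\subset\Omega,\ |K|=d}c_K\prod_{j\in K}s_j .
\]
The coefficients $c_{\{j\}}$ are positive and equal, and we rescale to make them $1$. The group $R_t$ preserves each $P_j'$, so the rescaling does not disturb (M1)--(M4).

We claim that every $c_K$ equals $1$. Restrict to the part of the completion where $s_j=0$, equivalently $u_j=0$, for all $j\notin K$. If $K=\{i,j\}$, then
\[
(u_i-u_j)^2=(s_i+s_j)^2-4c_Ks_is_j .
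\]
This is nonnegative, so $c_K\le1$. It vanishes at a point where $u_i=u_j=1$, so $c_K\ge1$. If $|K|\ge3$, then by induction, at a point where $s_j=1$ for all $j\in K$,
\[
\prod_{j\in K}(T+u_j)=(T+1)^{|K|}+c_K-1 .
\]
This polynomial has only real roots, which forces $c_K=1$.

Thus at each point the $u_j$ with $j\in\Omega$ are a permutation of the $s_j$ with $j\in\Omega$. Fix $i\in\Omega$. The subsets $\{u_i=s_j,\ du_i=ds_j\}$ of $\hat V'$ are closed and disjoint. They cover the dense set where the $s_j$ are distinct, and so they cover $\hat V'$. Since $\hat V'$ is connected, $u_i=s_j$ everywhere for one $j$. By \eqref{RadiiComparable}, $j=i$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{NormalFormTheorem}]
Let $\pi_j=\rho_j\,\partial/\partial\rho_j$ be the projection onto $P_j$, and put $Y_j=\hat H_*\pi_j$. For an orbit $\Omega$ and $0\le d<|\Omega|$, the field $\sum_{j\in\Omega}\rho_j^{2d}\pi_j$ lies in $\XX_{2d+1}(V)$. By (M3) and lemma~\ref{RadiiLemma}, $\sum_{j\in\Omega}s_j^dY_j$ is the lift of an equivariant polynomial field on $V'$. By Cramer's rule, $Y_j$ is the lift of a rational field whose denominator is a product of the indefinite forms $s_a-s_b$. This field commutes with the rotation of $P_j'$ of order $m_j'$. Also $|Y_j|\le C\rho_j'$. By lemma~\ref{DivisionLemma}(2), it is linear and vanishes on $(P_j')^\perp$. It therefore acts on $P_j'$ as a complex scalar, whose real part is $1$ by lemma~\ref{RadiiLemma}. So
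\[
Y_j=\rho_j'\frac{\partial}{\partial\rho_j'}+\beta_j\frac{\partial}{\partial\theta_j'}
\qquad\text{for some }\beta_j\in\R .
\]

It follows that $H_0=v'\circ\hat H$ and the functions $\sigma_j=\theta_j'\circ\hat H-\beta_j\log\rho_j$ do not depend on any of the radii. The Lipschitz bound on $\hat H$ gives
\[
\Bigl|\frac{\partial H_0}{\partial\theta_i}\Bigr|\le C\rho_i,\qquad
\Bigl|\frac{\partial\sigma_j}{\partial\theta_i}\Bigr|\le C\frac{\rho_i}{\rho_j},\qquad
\Bigl|\frac{\partial\sigma_j}{\partial v}\Bigr|\le\frac C{\rho_j}.
\]
Letting the radii vary, we see that $H_0$ depends only on $v$, and $\sigma_j$ only on $\theta_j$. So $H_0$ and the $\sigma_j$ are $C^r$ diffeomorphisms. By ($*$), $H_0$ is linear, and we absorb it into the chart.

The deck transformations which fix $\{\rho_j=0\}$ pointwise form an infinite cyclic or infinite dihedral group. Its translations are generated by $\theta_j\mapsto\theta_j+2\pi/m_j$. Since $\hat H$ conjugates this group to the corresponding group for $\hat V'$, we get $\sigma_j(\theta+2\pi/m_j)=\sigma_j(\theta)\pm2\pi/m_j'$. Reversing the orientation of $P_j'$ if necessary makes the sign positive. Restoring the factor $\R^{n-c}$ gives the stated form.
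\end{proof}

\section{Some Analysis and Algebra}\label{ToolSection}

This section records the standard results used above. The first is a case of Sternberg's linearization theorem \cite{Ste57}. We include the proof because we need the limit formula, and we need it without loss of derivatives.

\begin{lemma}\label{LinearizationLemma}
Let $2\le r\le\infty$, and let $\varphi$ be a $C^r$ map near $0\in\R^n$ with $\varphi(0)=0$. Suppose that $L=D\varphi(0)$ is $\lambda$ times an orthogonal map, where $0<\lambda<1$. Then $L^{-k}\varphi^k$ converges in the $C^r$ topology near $0$ to a map tangent to the identity.
\end{lemma}

\begin{proof}
Choose $\mu>\lambda$ with $\mu^2<\lambda$, and a closed ball of radius $\rho$ about $0$ on which $\|D\varphi\|\le\mu$. For maps $\eta$ on this ball with $\eta(0)=0$ and $D\eta(0)=0$, put $T\eta=L^{-1}\eta\circ\varphi$. In supremum norms we have $\|D\eta\|\le\rho\|D^2\eta\|$, so the chain rule gives
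\begin{align*}
\|D^2T\eta\|&\le(\mu^2/\lambda+C\rho)\|D^2\eta\|,\\
\|D^jT\eta\|&\le(\mu^j/\lambda)\|D^j\eta\|+C_j\sum_{2\le i<j}\|D^i\eta\|\qquad(j\ge3).
\end{align*}
Fix $\rho$ so that $\mu^2/\lambda+C\rho<1$. By induction on $j$, $T^k\eta\to0$ exponentially in $C^j$ for each finite $j\le r$. Now note that $L^{-k-1}\varphi^{k+1}-L^{-k}\varphi^k=T^k(L^{-1}\varphi-\Id)$.
\end{proof}

\begin{lemma}\label{ContinuityLemma}
\textup{(1)} Let a Polish group $K$ act continuously and faithfully on a Polish space $M$, and let $\alpha$ be a homomorphism from a Polish group to $K$. If $g\mapsto\alpha(g)e$ is continuous for a dense set of $e\in M$, then $\alpha$ is continuous.

\textup{(2)} Let $\varphi_t$ be a one-parameter group of $C^\infty$ diffeomorphisms of a manifold $M$. If $t\mapsto\varphi_t(e)$ is continuous for a dense set of $e\in M$, then $\varphi_t$ is a $C^\infty$ flow.
\end{lemma}

\begin{proof}
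Evaluation at a countable dense set of such points is a continuous injection $K\to M^{\mathbb N}$. It takes Borel sets to Borel sets \cite[15.1]{Kec95}. So $\alpha$ is Borel, and hence continuous \cite[9.10]{Kec95}. For (2), apply (1) to the homeomorphism group of $M$. Then use the fact that a continuous action of a Lie group by $C^\infty$ diffeomorphisms is jointly $C^\infty$ \cite[section~5.2]{MZ55}.
\end{proof}

\begin{lemma}\label{DivisionLemma}
\textup{(1)} Let $a$ be a continuous function on a dense open subset of $\R^n$. Suppose that $a(z)z$ extends to a smooth, respectively polynomial, map $b$. If $n=1$, suppose also that $b(0)=0$. Then $a$ extends to a smooth, respectively polynomial, function. The smooth statement also holds on a ball about the origin.

\textup{(2)} Let $Q$ be a product of nonzero real linear forms and indefinite real quadratic forms, and let $N$ be a real polynomial. If $N/Q$ is bounded on bounded subsets of $\{Q\ne0\}\subset\R^n$, then it is a polynomial.
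\end{lemma}

\begin{proof}
(1) If $n\ge2$, then $z_2b_1=z_1b_2$. So in all cases $b_1$ vanishes on $\{z_1=0\}$, and $a=b_1/z_1$ is smooth, respectively polynomial.

(2) Let $F$ be a real irreducible factor of $Q$. It changes sign, and $N$ vanishes at its real zeros. Hence $F$ divides $N$ \cite[theorem~4.5.1]{BCR98}. Cancel $F$ and continue by induction.
\end{proof}

Finally, we have used three classical theorems.

\begin{theorem}\label{ClassicalFacts}
\textup{(1) (Rellich \cite{Rel37})} Let a monic polynomial have coefficients that are real analytic functions of one real variable, and suppose that all its roots are real. Then the roots can locally be chosen as real analytic functions.

\textup{(2) (Noether \cite{Noe16})} The ring of invariant polynomials of a real representation of a finite group $\Gamma$ is generated in degrees at most $|\Gamma|$.

\textup{(3) (Frobenius; see \cite[section~36]{CR62})} Two elements of a finite subgroup of $O(n)$ commute if both are at Hilbert--Schmidt distance less than $1/2$ from the identity.
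\end{theorem}

\end{document}
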